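\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\begin{center}
\large\bf Sharp finite element convergence rates for an elliptic inverse source problem\\
with single Cauchy data
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\rule{8cm}{.1pt}}
\vspace{0.3cm}

{\small {\bf Abstract:} We study the recovery of the source $f$ in
$-\nabla\cdot(Q\nabla\Phi)=f$ from one pair of Neumann and Dirichlet data with noise level
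$\delta$. Hinze, Hofmann and Quyen discretized a Tikhonov functional with Kohn--Vogelius misfit
by linear finite elements of mesh size $h$. Under a range-type source condition and
$H^2$-regularity, their estimate gives the rate $\mathcal O(\delta^{1/2}+h^{1/2})$. We prove the
rate $\mathcal O(\delta^{2/3}+h)$ in the same situation, and $\mathcal O(\delta^{2/3}+h^{8/7})$
if the state has bounded second derivatives. Both follow from one estimate, which covers
H\"older source conditions of order at most one and all values of the regularization parameter.
On the square and the cube, this estimate is shown to be sharp in each of its terms, on every
quasi-uniform family of meshes. We also give polynomial data and a quasi-uniform family for
which the best regularization parameter yields exactly the order $h^{8/7}$. For merely bounded
coefficients the earlier estimate is improved as well.}

\section{Introduction}

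Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded polygonal or polyhedral Lipschitz
domain with boundary $\Gamma$ and outer normal $\vec n$. Let $Q\in L^\infty(\Omega)^{d\times d}$
be a known symmetric and uniformly positive definite matrix. We wish to find $f\in L^2(\Omega)$ in
\begin{equation}\label{system}
-\nabla\cdot(Q\nabla\Phi)=f\ \text{ in }\Omega,\qquad
Q\nabla\Phi\cdot\vec n=j^\dag\ \text{ on }\Gamma,\qquad \Phi=g^\dag\ \text{ on }\Gamma,
\end{equation}
when all that has been measured is one pair $(j_\delta,g_\delta)$ with
\begin{equation}\label{noise}
\|j_\delta-j^\dag\|_{H^{-1/2}(\Gamma)}+\|g_\delta-g^\dag\|_{H^{1/2}(\Gamma)}\le\delta .
\end{equation}

We adopt the formulation of Hinze, Hofmann and Quyen \cite{HHQ}. Let $\gamma$ be the trace
operator, and let $H^1_\diamond(\Omega)$ consist of the $H^1$-functions whose trace has mean
zero. All Dirichlet data are assumed to have mean zero. We write $(\cdot,\cdot)$ and $\|\cdot\|$
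for the inner product and norm of $L^2(\Omega)$, and put
$a(u,\varphi):=\int_\Omega Q\nabla u\cdot\nabla\varphi$ and $\|u\|_a^2:=a(u,u)$. The Neumann and
Dirichlet solutions $\N_fj,\ \D_fg\in H^1_\diamond(\Omega)$ are defined by
\begin{equation}\label{ND}
\begin{aligned}
a(\N_fj,\varphi)&=(f,\varphi)+\langle j,\gamma\varphi\rangle
 &&\text{for all }\varphi\in H^1_\diamond(\Omega),\\
\gamma\D_fg=g,\qquad a(\D_fg,\psi)&=(f,\psi)&&\text{for all }\psi\in H^1_0(\Omega).
\end{aligned}
\end{equation}
The exact data are supposed to be consistent, which means that $\N_fj^\dag=\D_fg^\dag$ for some
$f$. Among all such $f$, let $f^\dag$ be the one closest in $L^2(\Omega)$ to a given guess $f^*$,
and let $\Phi^\dag:=\N_{f^\dag}j^\dag=\D_{f^\dag}g^\dag$ be its state. If $\N^h$ and $\D^h$ denote
the approximations of \eqref{ND} by continuous piecewise linear elements, the reconstruction
$f^h=f^h_{\rho,\delta}$ with regularization parameter $\rho>0$ is the solution of
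$$
\min_{f\in L^2(\Omega)}\ \|\N^h_fj_\delta-\D^h_fg_\delta\|_a^2+\rho\|f-f^*\|^2 .
\eqno(\mathcal P^h_{\rho,\delta})
$$
Smoothness of $f^\dag$ is measured by the non-negative operator $\T f:=\N_f0-\D_f0$ on
$L^2(\Omega)$, through the source condition
\begin{equation}\label{source}
f^\dag-f^*=\T^\mu v,\qquad v\in L^2(\Omega),\quad 0<\mu\le1 .
\end{equation}
The condition $f^\dag-f^*=\N_wj^\dag-\D_wg^\dag$ of \cite{HHQ} is the case $\mu=1$, with
$v=w-f^\dag$. Under this condition and $H^2$-regularity, the main theorem of that paper
\cite[Theorem 5.1, Remark 5.2]{HHQ} states
\begin{equation}\label{old}
\|\N^h_{f^h}j_\delta-\D^h_{f^h}g_\delta\|^2_{H^1(\Omega)}+\rho\|f^h-f^\dag\|^2
=\mathcal O(\delta^2+h^2+h\rho+\delta\rho+\rho^2).
\end{equation}
The best rate for $\|f^h-f^\dag\|$ that follows from \eqref{old} is $\delta^{1/2}+h^{1/2}$. The
order $\delta^{2/3}$ is obtained in \cite{HHQ} only without discretization.

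In the present paper we determine the true size of the error. For $\Phi^\dag\in H^{2+t}(\Omega)$
with $0\le t<1/2$, or $\Phi^\dag\in W^{2,\infty}(\Omega)$ with $t=1/2$, Theorem~\ref{main} gives
\begin{equation}\label{new}
\|f^h-f^\dag\|=\mathcal O\big(\sigma^\mu+h^2\sigma^{t/2-1}+\delta\sigma^{-1/2}\big),
\qquad \sigma:=\rho+h^2 .
\end{equation}
For $\mu=1$ and a suitable $\rho$, this is
$$
\mathcal O(\delta^{2/3}+h)\ \text{ if }\Phi^\dag\in H^2(\Omega),\qquad
\mathcal O(\delta^{2/3}+h^{8/7})\ \text{ if }\Phi^\dag\in W^{2,\infty}(\Omega).
$$
Theorem~\ref{sharp} provides the matching lower bound for \eqref{new}. Theorem~\ref{saturation}
shows that on general quasi-uniform meshes no further smoothness of the data raises the exponent
$8/7$. Theorem~\ref{general} strengthens \cite[Theorem 5.1]{HHQ} without any assumption of
elliptic regularity.

We know of no earlier improvement of \eqref{old} for this scheme. The finite element analyses of
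source identification in \cite{CZZ,HQ} concern other observations or penalties. Our splitting of
the error by spectral calculus is the usual one for regularization with a perturbed operator,
see \cite{EHN,PV}. Treating the finite element error as an additional data error of size $h$ in
the energy norm would, however, give only $h^{2/3}$.

Closer to our subject is the clamped plate problem. For $Q=I$ and $f^*=0$ the state $\Phi^\dag$
is biharmonic, and up to the normalization of constants the limit $\rho\to0$ of
$(\mathcal P^h_{\rho,\delta})$ is the mixed method of Ciarlet and Raviart \cite{CR}. For linear
elements Scholz \cite{Scholz} proved the order $h^{1/2}$ for its vorticity, up to a logarithm;
see also \cite{AFG}. This agrees with \eqref{new} for $\sigma=h^2$ and $t=1/2$. Higher orders for
that problem have been reached by changing the discretization \cite{ASS,AB}. Our lower bounds
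concern $(\mathcal P^h_{\rho,\delta})$ and say nothing about such methods.

Several of our tools are borrowed. Estimates on strips along the boundary appear in
\cite{MW,Scholz}, and the distance to the boundary is used as a weight in
\cite{PfV,PfW,Winkler}. In particular, Winkler \cite{Winkler} obtains the order $h^{3/2}$ for
discrete normal derivatives in $H^{-1/2}(\Gamma)$ and applies it to Dirichlet control with a
fixed energy regularization. The superapproximation argument goes back to Nitsche and Schatz
\cite{NS}, and our use of the $L^2(\Gamma)$-projection of Dirichlet data follows \cite{BCD}. The
new points are the two-scale estimate of Proposition~\ref{key}, which yields the exact dependence
on $\rho$, and the lower bounds of Sections~\ref{sec:sharp} and \ref{sec:sat}.

Below, $c$ and $C$ are positive constants independent of $h$, $\rho$ and $\delta$. Outside
Section~\ref{sec:sat} they are also independent of the data. We write $A\asymp B$ for
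$cB\le A\le CB$, and $\|\cdot\|_\Gamma$ for the norm of $L^2(\Gamma)$. Standard finite element
estimates are used as in \cite{BS}.

\section{Preliminaries and operator-theoretic settings}\label{sec:prelim}

We fix a shape-regular, quasi-uniform family of conforming simplicial meshes of $\Omega$ with
maximal diameter $h\le1$. Let $\V^h$ be the space of continuous piecewise linear functions, and
put $\V^h_\diamond:=\V^h\cap H^1_\diamond(\Omega)$ and $\V^h_0:=\V^h\cap H^1_0(\Omega)$. We denote
by $I_h$ the nodal interpolation operator and by $P_h$ the $L^2(\Gamma)$-projection onto
$\gamma\V^h$. For $b\in\gamma\V^h$, let $E_hb\in\V^h$ have trace $b$ and vanish at the interior
nodes. If $\Pi_h$ is the $H^1$-stable operator of Scott and Zhang \cite{SZ}, then
\begin{equation}\label{lift}
\|\nabla E_hb\|\le Ch^{-1/2}\|b\|_\Gamma,\qquad
\|U-\Pi_hU\|_\Gamma\le Ch^{1/2}\|U\|_{H^1(\Omega)} .
\end{equation}

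The functions $\N^h_fj,\ \D^h_fg\in\V^h_\diamond$ solve \eqref{ND} with test spaces
$\V^h_\diamond$ and $\V^h_0$, and with the boundary condition $\gamma\D^h_fg=P_hg$. In \cite{HHQ}
the condition reads $\gamma\D^h_fg=g$. This is possible only for $g\in\gamma\V^h$, and then the
two definitions coincide. If $G\in H^1(\Omega)$ has trace $g$, then
$\Pi_hG+E_hP_h(g-\gamma\Pi_hG)$ has trace $P_hg$. Together with \eqref{lift} and coercivity, this
gives
\begin{equation}\label{stab}
\|\N^h_fj\|_a\le C\big(\|f\|+\|j\|_{H^{-1/2}(\Gamma)}\big),\qquad
\|\D^h_fg\|_a\le C\big(\|f\|+\|g\|_{H^{1/2}(\Gamma)}\big).
\end{equation}

Let $\HH$ be the $a$-orthogonal complement of $H^1_0(\Omega)$ in $H^1_\diamond(\Omega)$, and let
$\HH_h$ be that of $\V^h_0$ in $\V^h_\diamond$. We set
$$
\T_hf:=\N^h_f0-\D^h_f0,\qquad \R_\rho:=(\T_h+\rho)^{-1},\qquad \sigma:=\rho+h^2 .
$$

\begin{lemma}\label{operators}
The operators $\T$ and $\T_h$ are self-adjoint and non-negative on $L^2(\Omega)$, with
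$\|\T\|+\|\T_h\|\le C$. They take values in $\HH$ and $\HH_h$, respectively, and
\begin{equation}\label{riesz}
a(\T w,y)=(w,y)\ \text{ for }y\in\HH,\qquad a(\T_hw,y)=(w,y)\ \text{ for }y\in\HH_h .
\end{equation}
The eigenvalues of $\T_h$ on $\HH_h$ are at least $ch^2$. For $w\in L^2(\Omega)$ and $y\in\HH_h$,
\begin{equation}\label{spectral}
\|\T_hw\|_a=\|\T_h^{1/2}w\|,\qquad \|y\|_a=\|\T_h^{-1/2}y\|,\qquad
\|\R_\rho y\|\le C\|\R_\sigma y\|\le C\sigma^{-1/2}\|y\|_a .
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the equations in \eqref{ND} shows $\T w\in\HH$. Since $\D_w0\in H^1_0(\Omega)$ is
orthogonal to $\HH$, the first identity in \eqref{riesz} follows. Hence
$(w,\T w')=a(\T w,\T w')$, which gives symmetry, non-negativity and, by the Poincar\'e
inequality, boundedness. The same argument applies to $\T_h$ and yields the two equalities in
\eqref{spectral}. If $\T_hy=\lambda y$ with $0\ne y\in\HH_h$, then
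$\lambda=\|y\|^2/\|y\|_a^2\ge ch^2$ by the inverse inequality. For these $\lambda$ we have
$\lambda+\sigma\le C(\lambda+\rho)$ and $\sqrt\lambda/(\lambda+\sigma)\le\sigma^{-1/2}$, which
proves the remaining estimates.
\end{proof}

The solutions of $\N_fj^\dag=\D_fg^\dag$ form a translate of $\ker\T$. A solution $f$ for which
$f-f^*$ lies in the range of $\T^\mu$ is therefore equal to $f^\dag$.

For $\Phi\in H^1_\diamond(\Omega)$ we define the \emph{consistency term} $c_h(\Phi)\in\HH_h$ by
\begin{equation}\label{ch}
a(c_h(\Phi),y)=a(\Phi_h-\Phi,y)\qquad\text{for all }y\in\HH_h,
\end{equation}
where $\Phi_h\in\V^h$ is any function with trace $P_h\gamma\Phi$. The choice of $\Phi_h$ does not
matter, because $\HH_h$ is orthogonal to $\V^h_0$.

\begin{lemma}\label{erroreq}
Let $e:=f^h-f^\dag$, $p:=f^\dag-f^*$, $c_h:=c_h(\Phi^\dag)$ and
$n_h:=\D^h_0(g_\delta-g^\dag)-\N^h_0(j_\delta-j^\dag)$. Then
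$c_h=\D^h_{f^\dag}g^\dag-\N^h_{f^\dag}j^\dag$, $n_h\in\HH_h$, $\|n_h\|_a\le C\delta$, and
\begin{equation}\label{error}
(\T_h+\rho)e=-\rho p+c_h+n_h .
\end{equation}
\end{lemma}

\begin{proof}
The function $\N^h_{f^\dag}j^\dag$ is the Ritz projection of $\Phi^\dag$ onto $\V^h_\diamond$,
and $\D^h_{f^\dag}g^\dag$ is an admissible $\Phi_h$ in \eqref{ch}. Their difference lies in
$\HH_h$, which proves the formula for $c_h$. The bound for $n_h$ follows from \eqref{noise} and
\eqref{stab}. With $\kappa_h:=\D^h_0g_\delta-\N^h_0j_\delta\in\HH_h$, the misfit equals
$\|\T_hf-\kappa_h\|_a^2$. By \eqref{riesz} the minimizer is characterized by
$\T_hf^h-\kappa_h+\rho(f^h-f^*)=0$, as in \cite[Theorem 4.2]{HHQ}. Now insert
$\kappa_h=\T_hf^\dag+c_h+n_h$.
\end{proof}

\section{Finite element estimates for the consistency term}\label{sec:cons}

In this section we assume:
\begin{itemize}
\item[(R)] $\Omega$ is convex, $Q$ is Lipschitz continuous, and
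$\|\N_w0\|_{H^2(\Omega)}+\|\D_w0\|_{H^2(\Omega)}\le C\|w\|$ for all $w\in L^2(\Omega)$.
\end{itemize}
The last requirement is the elliptic regularity on convex domains (cf.~\cite{Grisvard}) that is
invoked in \cite[Remarks 4.8, 5.2]{HHQ} to reach \eqref{old}. We list it separately because
$\N_w0$ has constant, rather than vanishing, flux. C\'ea's lemma and the Aubin--Nitsche argument,
applied to each of the two problems, give
\begin{equation}\label{AN}
\|\T w\|_{H^2(\Omega)}+h^{-1}\|(\T-\T_h)w\|_{H^1(\Omega)}+h^{-2}\|(\T-\T_h)w\|\le C\|w\| .
\end{equation}

Let $\omega(x):=\operatorname{dist}(x,\Gamma)$ and
$S_\varepsilon:=\{x\in\Omega:\omega(x)<\varepsilon\}$. For $\Phi\in H^2(\Omega)$ and
$0\le t\le1/2$ we introduce
\begin{equation}\label{Mt}
M_t(\Phi):=\sup_{\varepsilon>0}\ \varepsilon^{-t}\|D^2\Phi\|_{L^2(S_\varepsilon)} .
\end{equation}
Then $M_0(\Phi)=\|D^2\Phi\|\le CM_t(\Phi)$ and
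$M_{1/2}(\Phi)\le C\|\Phi\|_{W^{2,\infty}(\Omega)}$. For $0<t<1/2$, the Hardy inequality
$\|\omega^{-t}u\|\le C\|u\|_{H^t(\Omega)}$ from \cite[Section 1.4.4]{Grisvard} gives
$M_t(\Phi)\le C\|\Phi\|_{H^{2+t}(\Omega)}$.

The first lemma rests on the $H^{1/2}(\Gamma)$-regularity of the flux of a function in
$H^2\cap H^1_0$. For $Q=I$ this is known, see \cite{PfV} and the references there. We include a
short proof for Lipschitz $Q$.

\begin{lemma}\label{boundary}
Let $u\in H^2(\Omega)\cap H^1_0(\Omega)$, $q:=Q\nabla u\cdot\vec n$, $\Phi\in H^2(\Omega)$ and
$g:=\gamma\Phi$. Then
$$
\|\Phi-I_h\Phi\|_\Gamma\le Ch^{3/2+t}M_t(\Phi),\qquad
\Big|\int_\Gamma q\,(g-P_hg)\Big|\le Ch^{2+t}M_t(\Phi)\|u\|_{H^2(\Omega)} .
$$
\end{lemma}

\begin{proof}
The scaled trace inequality on the elements at the boundary gives
$\|\Phi-I_h\Phi\|_\Gamma\le Ch^{3/2}\|D^2\Phi\|_{L^2(S_{2h})}$, and hence the first estimate.

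Fix $x_0\in\Omega$. By convexity, $(x-x_0)\cdot\vec n\ge\omega(x_0)$ a.e.\ on $\Gamma$. With
$\theta(s):=\max\{-1,\min\{1,s/\omega(x_0)\}\}$ we define
$$
F(x,\xi):=\frac{Q(x)\xi\cdot\xi}{|\xi|}\,\theta\Big(\frac{(x-x_0)\cdot\xi}{|\xi|}\Big),
\qquad F(x,0):=0 .
$$
This function is positively homogeneous of degree one in $\xi$, and it is Lipschitz on
$\overline\Omega\times\{|\xi|=1\}$. Thus
$|F(x,\xi)-F(x',\xi')|\le C(|\xi-\xi'|+|x-x'||\xi|)$. Approximating $\nabla u$ in $H^1$ by smooth
fields, we see that $U:=F(\cdot,\nabla u)$ satisfies
$\|U\|_{H^1(\Omega)}\le C\|u\|_{H^2(\Omega)}$ and $\gamma U=F(\cdot,\gamma\nabla u)$. On $\Gamma$
the vector $\nabla u$ is a multiple of $\vec n$, so $\gamma U=q$. By \eqref{lift},
$\|q-P_hq\|_\Gamma\le Ch^{1/2}\|u\|_{H^2(\Omega)}$. The second estimate follows, because the
integral equals $\int_\Gamma(q-P_hq)(g-P_hg)$ and
$\|g-P_hg\|_\Gamma\le\|\Phi-I_h\Phi\|_\Gamma$.
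\end{proof}

\begin{lemma}\label{weighted}
For all $w\in L^2(\Omega)$ and $L\ge h$,
$$
\|(\omega+L)\nabla(\T-\T_h)w\|\le Ch\big(L\|w\|+\|\T_hw\|_a\big).
$$
\end{lemma}

\begin{proof}
Put $z:=\T w$, $z_h:=\T_hw$, $\zeta:=z-z_h$ and $\Theta:=h\|\nabla z\|+h^2\|w\|$. Both $z$ and
$z_h$ are $a$-orthogonal to $\V^h_0$, and so is $\zeta$. Since $\nabla\cdot(Q\nabla z)=0$,
interior regularity \cite[Theorem 8.8]{GT} and scaling give
$\|D^2z\|_{L^2(B)}\le Cr^{-1}\|\nabla z\|_{L^2(2B)}$ for balls $B$ of radius $r$ with
$2B\subset\Omega$. Summing over a Whitney covering, we get $\|\omega D^2z\|\le C\|\nabla z\|$.

Let $\omega_h:=I_h\omega\in\V^h_0$. Then $\omega_h\ge0$, $|\nabla\omega_h|\le C$ and
$|\omega-\omega_h|\le h$. We split $\zeta=\eta+\xi$ with $\eta:=z-I_hz$ and $\xi:=I_hz-z_h$.
Elementwise interpolation estimates and \eqref{AN} yield
\begin{equation}\label{aux}
\|\omega_h\nabla\eta\|\le Ch\|(\omega+h)D^2z\|\le C\Theta,\qquad
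\|\xi\|+h\|\nabla\zeta\|\le Ch^2\|w\|\le C\Theta .
\end{equation}
Let $Y:=\|\omega_h\nabla\xi\|$ and $\psi:=\omega_h^2\xi$. On each element
$|D^2\psi|\le C(|\xi|+\omega_h|\nabla\xi|)$, so
$\|\nabla(\psi-I_h\psi)\|\le Ch(\Theta+Y)$. As $I_h\psi\in\V^h_0$,
$$
a(\xi,\psi)=a(\zeta,\psi-I_h\psi)-a(\eta,\psi).
$$
We insert $\nabla\psi=\omega_h^2\nabla\xi+2\omega_h\xi\nabla\omega_h$ and use \eqref{aux}. The
left-hand side is at least $cY^2-CY\Theta$, and the right-hand side is at most
$C\Theta(\Theta+Y)$. Hence $Y\le C\Theta$, and \eqref{aux} gives
$\|\omega\nabla\zeta\|\le C\Theta$. To finish, note that $L\|\nabla\zeta\|\le ChL\|w\|$ and
$\|\nabla z\|\le C(\|z_h\|_a+h\|w\|)$ by \eqref{AN}.
\end{proof}

\begin{proposition}\label{key}
Let $\Phi\in H^1_\diamond(\Omega)\cap H^2(\Omega)$ and $0\le t\le1/2$. For all
$w\in L^2(\Omega)$ and $L\ge h$,
\begin{equation}\label{twoscale}
|(c_h(\Phi),w)|\le CM_t(\Phi)\,h^2L^t\big(\|w\|+L^{-1}\|\T_hw\|_a\big).
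\end{equation}
In particular, for all $\rho>0$,
\begin{equation}\label{keycor}
\|\R_\rho c_h(\Phi)\|\le CM_t(\Phi)\,h^2\sigma^{t/2-1},\qquad
\|c_h(\Phi)\|_a\le CM_t(\Phi)\,h^{1+t}.
\end{equation}
\end{proposition}

\begin{proof}
We write $M:=M_t(\Phi)$, $g:=\gamma\Phi$, $z:=\T w$ and $\zeta:=z-\T_hw$. In \eqref{ch} we take
$\Phi_h:=I_h\Phi+B_h$ with $B_h:=E_hP_h(g-\gamma I_h\Phi)$. By \eqref{riesz},
\begin{equation}\label{three}
(c_h(\Phi),w)=a(\Phi_h-\Phi,\T_hw)=a(\Phi_h-\Phi,z)-a(B_h,\zeta)+a(\Phi-I_h\Phi,\zeta).
\end{equation}
Let $u:=\D_w0$. Green's formula gives
$a(z,\varphi)=(w,\varphi)-a(u,\varphi)=-\int_\Gamma(Q\nabla u\cdot\vec n)\varphi$ for
$\varphi\in H^1_\diamond(\Omega)$. By Lemma~\ref{boundary}, the first term on the right of
\eqref{three} is therefore bounded by $CMh^{2+t}\|w\|$. The same bound holds for the second term,
since $\|\nabla B_h\|\le CMh^{1+t}$ by \eqref{lift} and Lemma~\ref{boundary}, and
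$\|\nabla\zeta\|\le Ch\|w\|$.

For the third term we decompose $\Omega$ into dyadic strips and use $t\le1/2$:
$$
\|(\omega+L)^{-1}D^2\Phi\|^2\le L^{-2}M^2L^{2t}+\sum_{i\ge0}(2^iL)^{-2}M^2(2^{i+1}L)^{2t}
\le CM^2L^{2t-2}.
$$
Because $L\ge h$, the weight $\omega+L$ varies by at most a factor $2$ on each element. Hence
$\|(\omega+L)^{-1}\nabla(\Phi-I_h\Phi)\|\le CMhL^{t-1}$. The Cauchy--Schwarz inequality and
Lemma~\ref{weighted} now give \eqref{twoscale}.

Next take $L=\sqrt\sigma$ and $w=\R_\sigma y$ with $\|y\|=1$. Then $\|w\|\le\sigma^{-1}$ and
$\|\T_hw\|_a\le\sigma^{-1/2}$, so that $\|\R_\sigma c_h(\Phi)\|\le CMh^2\sigma^{t/2-1}$. By
\eqref{spectral} this implies the first estimate in \eqref{keycor}. For the second, take $L=h$
and $w=\T_h^{-1}c_h(\Phi)\in\HH_h$. Then $(c_h(\Phi),w)=\|c_h(\Phi)\|_a^2$ and
$\|w\|\le Ch^{-1}\|c_h(\Phi)\|_a$ by Lemma~\ref{operators}.
\end{proof}

\section{Convergence rates for the discretized problem}\label{sec:rates}

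We can now state the main result.

\begin{theorem}\label{main}
Assume (R) and \eqref{source}, and let $\Phi^\dag\in H^2(\Omega)$ satisfy
$M_t(\Phi^\dag)<\infty$ for some $t\in[0,1/2]$. For all $\rho>0$ and $\delta\ge0$, with
$\sigma=\rho+h^2$,
\begin{equation}\label{mainest}
\|f^h-f^\dag\|\le C\Big(\|v\|\,\sigma^\mu+M_t(\Phi^\dag)\,h^2\sigma^{t/2-1}
+\delta\sigma^{-1/2}\Big)
\end{equation}
and
\begin{equation}\label{states}
\|\N^h_{f^h}j_\delta-\Phi^\dag\|_{H^1(\Omega)}+\|\D^h_{f^h}g_\delta-\Phi^\dag\|_{H^1(\Omega)}
\le C\big(\|f^h-f^\dag\|+\delta+hM_t(\Phi^\dag)\big).
\end{equation}
The choice $\rho\asymp\delta^{2/(2\mu+1)}+h^{4/(2\mu+2-t)}$ leads to
\begin{equation}\label{rate}
\|f^h-f^\dag\|=\mathcal O\big(\delta^{2\mu/(2\mu+1)}+h^{\nu}\big),\qquad
\nu:=\min\Big\{2\mu,\ \frac{4\mu}{2\mu+2-t}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
The setting of \eqref{old} is $\mu=1$, $t=0$. There, $\rho\asymp\delta^{2/3}+h$ gives the rate
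$\delta^{2/3}+h$ for the source and for both states, where \cite[Remarks 5.2, 5.3]{HHQ} give
$\delta^{1/2}+h^{1/2}$. For $\mu=1$ and $t=1/2$, the choice $\rho\asymp\delta^{2/3}+h^{8/7}$
gives the rate $\delta^{2/3}+h^{8/7}$ for the source.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{error}, $e=-\rho\R_\rho p+\R_\rho c_h+\R_\rho n_h$. The last two terms are estimated
by \eqref{keycor} and \eqref{spectral}.

For the first term, let $\varepsilon:=\|\T-\T_h\|$, so that $\varepsilon\le Ch^2$ by \eqref{AN}.
The L\"owner--Heinz inequality says that $0\le A\le B$ implies $A^\mu\le B^\mu$ for
$0<\mu\le1$. Thus $\T^\mu\le(\T_h+\varepsilon)^\mu\le\T_h^\mu+\varepsilon^\mu$, and the same
holds with $\T$ and $\T_h$ interchanged. Hence $\|\T^\mu-\T_h^\mu\|\le\varepsilon^\mu$. Since
$\|\rho\R_\rho\|\le1$ and $\rho\lambda^\mu/(\lambda+\rho)\le\rho^\mu$ for $\lambda\ge0$,
$$
\|\rho\R_\rho p\|\le\|\rho\R_\rho\T_h^\mu v\|+\|(\T^\mu-\T_h^\mu)v\|
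\le(\rho^\mu+Ch^{2\mu})\|v\| .
$$
This proves \eqref{mainest}, and \eqref{rate} follows by inserting $\rho$.

By \eqref{stab}, the two computed states differ from $\N^h_{f^\dag}j^\dag$ and
$\D^h_{f^\dag}g^\dag$ by at most $C(\|e\|+\delta)$ in $H^1(\Omega)$. The first of these functions
is the Ritz projection of $\Phi^\dag$, and the second differs from it by $c_h$. So
\eqref{states} follows from C\'ea's lemma and \eqref{keycor}.
\end{proof}

The next theorem does not use (R). It has the generality of \cite[Theorem 5.1]{HHQ}, and covers
discontinuous coefficients and non-convex domains.

\begin{theorem}\label{general}
Assume \eqref{source} with $\mu=1$. For $i=0,1$ put
$$
\varepsilon_i:=\|\N^h_{f^\dag}j^\dag-\Phi^\dag\|_{H^i(\Omega)}
+\|\D^h_{f^\dag}g^\dag-\Phi^\dag\|_{H^i(\Omega)},
$$
and let
$\tau:=\inf_{\varphi\in\V^h_\diamond}\|\N_v0-\varphi\|_a+\inf_{\psi\in\V^h_0}\|\D_v0-\psi\|_a$.
Then
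\begin{align}
\|f^h-f^\dag\|&\le C\Big(\rho\|v\|+\tau+\frac{\delta}{\sqrt\rho}
+\min\Big\{\frac{\varepsilon_1}{\sqrt\rho},\frac{\varepsilon_0}{\rho}\Big\}\Big),\label{gen1}\\
\|\N^h_{f^h}j_\delta-\D^h_{f^h}g_\delta\|_{H^1(\Omega)}
&\le C\big(\rho\|v\|+\sqrt\rho\,\tau+\delta+\varepsilon_1\big).\label{gen2}
\end{align}
\end{theorem}

\begin{remark}
Let $\varrho$ be the sum of the three interpolation errors in \cite[Theorem 5.1]{HHQ}. With
$W:=\N_wj^\dag-\Phi^\dag$ we have $\N_v0=W$ and $\D_v0=W-\D_0\gamma W$, so $\tau\le C\varrho$.
The cited theorem bounds the residual by
$\rho+\sqrt{\rho\varrho}+\sqrt{\rho\delta}+\delta+\varepsilon_1$, and $\|f^h-f^\dag\|$ by
$\sqrt\rho+\sqrt\varrho+\sqrt\delta+(\delta+\varepsilon_1)/\sqrt\rho$. Both bounds follow from
Theorem~\ref{general} for $\rho,\varrho\le1$. If $\varepsilon_1+\varrho=\mathcal O(h^r)$ and
$\varepsilon_0=\mathcal O(h^{2r})$ for some $r>0$, the rate improves from
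$\delta^{1/2}+h^{r/2}$ to $\delta^{2/3}+h^r$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{general}]
By C\'ea's lemma, $p=\T_hv+y$ with $\|y\|\le C\tau$. Hence
$\|\rho\R_\rho p\|\le\rho\|v\|+C\tau$. By Lemma~\ref{erroreq}, $\|c_h\|\le\varepsilon_0$ and
$\|c_h\|_a\le C\varepsilon_1$. Now \eqref{gen1} follows from \eqref{error}, \eqref{spectral} and
$\|\R_\rho\|\le1/\rho$. The residual is
$$
\T_he-c_h-n_h=-\rho\T_h\R_\rho p-\rho\R_\rho(c_h+n_h).
$$
By \eqref{spectral}, the energy norm of the first term on the right equals
$\|\rho\T_h^{1/2}\R_\rho(\T_hv+y)\|\le C\rho\|v\|+\sqrt\rho\|y\|$. That of the second is at most
$\|c_h+n_h\|_a$. This proves \eqref{gen2}.
\end{proof}

\section{Optimality of the convergence rates}\label{sec:sharp}

Let now $\Omega=(0,1)^d$ and $Q=I$. Here (R) follows by reflection, after subtracting from
$\N_w0$ a multiple of the squared distance to the centre of $\Omega$. The mesh family is
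arbitrary within the assumptions of Section~\ref{sec:prelim}. For fixed $\mu$ and $t$, let
$\mathcal E(h,\rho,\delta)$ be the supremum of $\|f^h-f^\dag\|$ over all guesses $f^*$ and all
data that satisfy \eqref{noise}, \eqref{source}, $\|v\|\le1$ and $M_t(\Phi^\dag)\le1$.

\begin{theorem}\label{sharp}
Let $0<\mu\le1$ and $0\le t\le1/2$. There is $h_0>0$ such that for all $h\le h_0$,
$0<\rho\le1$ and $0\le\delta\le1$,
\begin{equation}\label{twosided}
\mathcal E(h,\rho,\delta)\asymp\sigma^\mu+h^2\sigma^{t/2-1}+\delta\sigma^{-1/2}.
\end{equation}
Moreover, $\inf_{\rho>0}\mathcal E(h,\rho,\delta)\asymp\delta^{2\mu/(2\mu+1)}+h^\nu$, with $\nu$
as in \eqref{rate}.
\end{theorem}

The proof uses a harmonic function that oscillates along one face. Let $k$ be a positive odd
multiple of $\pi$, put $s_1:=1$ and $s_3:=-1$, and define
\begin{equation}\label{test}
\begin{aligned}
z(x)&:=\sum_{\alpha\in\{1,3\}^{d-1}}
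\frac{\cosh\big(k|\alpha|(1-x_d)\big)}{|\alpha|\sinh(k|\alpha|)}
\prod_{i<d}s_{\alpha_i}\cos(k\alpha_ix_i),\\
u(x)&:=kx_d(1-kx_d)_+^2\prod_{i<d}\big(\cos kx_i-\cos3kx_i\big),\qquad w:=-\Delta u,
\end{aligned}
\end{equation}
where $|\alpha|$ is the Euclidean length. We further set $j:=\partial_{\vec n}z$ and
$\hat z:=\N^h_0j$. The constants below do not depend on $k$.

\begin{lemma}\label{testlemma}
We have $z=\T w$, $\ \|D^iz\|\asymp k^{i-1/2}$ for $0\le i\le3$, and
\begin{equation}\label{testup}
\|w\|\le C\|u\|_{H^2(\Omega)}\le Ck^{3/2},\qquad M_t(z)\le Ck^{3/2+t},\qquad
(\T_hz,z)\le k^{-2}\|z\|^2 .
\end{equation}
There is $c_0\in(0,1]$ such that, whenever $hk\le c_0$,
\begin{equation}\label{testlow}
\inf_{\varphi\in\V^h}\|D^i(z-\varphi)\|\ge ch^{2-i}k^{3/2}\ \ (i=0,1),\qquad
(\hat z,w)\ge ck,\qquad (c_h(z),w)\ge ch^2k^3 .
\end{equation}
\end{lemma}

\begin{proof}
The function $z$ is harmonic and odd with respect to the plane $x_1=1/2$, so $z\in\HH$. Its flux
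$j$ equals $k\prod_{i<d}(\cos kx_i-\cos3kx_i)$ on the face $x_d=0$ and vanishes on the other
faces. Moreover, $u\in H^2(\Omega)\cap H^1_0(\Omega)$ and $\partial_{\vec n}u=-j$ on $\Gamma$.
Hence $\D_w0=u$ and $\N_w0=u+z$, that is, $\T w=z$.

From \eqref{test} we read off the bound for $u$ and the estimate $|D^iz|\le Ck^ie^{-kx_d}$.
Orthogonality of the trigonometric factors gives
$\|\partial_1^iz\|\ge k^i\|z\|\ge ck^{i-1/2}$. We also get
$\|D^2z\|_{L^2(S_\varepsilon)}\le C\min\{k^{3/2},k^2\varepsilon^{1/2}\}
\le Ck^{3/2+t}\varepsilon^t$. Next, $z=\partial_1Z$, where $Z$ vanishes for $x_1\in\{0,1\}$ and
$\|Z\|\le k^{-1}\|z\|$. Therefore
$$
\|\T_hz\|_a^2=(z,\T_hz)=-(Z,\partial_1\T_hz)\le k^{-1}\|z\|\,\|\T_hz\|_a ,
$$
which completes the proof of \eqref{testup}.

On an element $K$, the Bramble--Hilbert lemma provides a quadratic polynomial $\pi_K$ with
$\|D^i(z-\pi_K)\|_{L^2(K)}\le Ch^{3-i}\|D^3z\|_{L^2(K)}$ for $i\le2$. For $\varphi\in\V^h$ and
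$i\le1$, the inverse inequality gives
$h^{2-i}\|D^2\pi_K\|_{L^2(K)}\le C\|D^i(\pi_K-\varphi)\|_{L^2(K)}$. Summing over $K$, we obtain
$$
\|D^i(z-\varphi)\|\ge ch^{2-i}\|D^2z\|-Ch^{3-i}\|D^3z\|\ge h^{2-i}k^{3/2}(c-Chk).
$$
Since $\hat z$ is the Ritz projection of $z$, we have $\|z-\hat z\|\le Ch^2k^{3/2}$. By
\eqref{riesz},
$$
(\hat z,w)\ge\|z\|_a^2-Ch^2k^3\ge k\,(c-Ch^2k^2).
$$
Finally, let $g:=\gamma z$, so that $c_h(z)=\D^h_0g-\hat z$. We use Green's formula together with
$a(c_h(z),I_hu)=0$ and $\int_\Gamma j(z-\hat z)=a(z,z-\hat z)=\|z-\hat z\|_a^2$. This gives
$$
(c_h(z),w)=a(c_h(z),u)+\int_\Gamma j\,c_h(z)
=\|z-\hat z\|_a^2+a(c_h(z),u-I_hu)+\int_\Gamma j\,(P_hg-g).
$$
For small $hk$ the first term on the right is at least $ch^2k^3$, as shown above. By
\eqref{keycor} and Lemma~\ref{boundary} with $t=1/2$, each of the other two is bounded in modulus
by $Ch^{5/2}M_{1/2}(z)\|u\|_{H^2(\Omega)}\le Ch^2k^3(hk)^{1/2}$. All of \eqref{testlow} follows
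once $c_0$ is small enough.
\end{proof}

We now test \eqref{error} with $w$. Since $\|\T_hw\|\le\|z\|+Ch^2\|w\|$, we obtain for every
$\rho>0$
\begin{equation}\label{tested}
|(-\rho p+c_h+n_h,w)|\le\|e\|\,\|\T_hw+\rho w\|\le Ck^{-1/2}(1+\sigma k^2)\|e\| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bounds are contained in Theorem~\ref{main}. Let $h_0:=c_0/\pi$, and let $k$ be the
largest odd multiple of $\pi$ not exceeding $\max\{\pi,c_0\sigma^{-1/2}\}$. Then $hk\le c_0$ and
$k\asymp\sigma^{-1/2}$. We give one admissible problem for each term in \eqref{twosided}. In all
three, $f^\dag=0$ and $c_1>0$ is a sufficiently small constant.

(i) Let all boundary data vanish, and let $f^*=-p$ with $p:=c_1k^{1/2-2\mu}z$. We have
$z=\T^\mu(\T^{1-\mu}w)$, and the moment inequality gives
$\|\T^{1-\mu}w\|\le\|w\|^\mu\|z\|^{1-\mu}\le Ck^{2\mu-1/2}$. So the problem is admissible, and
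$\|p\|\asymp\sigma^\mu$. Here $e=-\rho\R_\rho p$. By the Cauchy--Schwarz inequality and
\eqref{testup},
$$
\|p\|^4\le((\T_h+\rho)p,p)\,(\R_\rho p,p)\le(k^{-2}+\rho)\,\rho^{-1}\|e\|\,\|p\|^3 ,
$$
and hence
\begin{equation}\label{biaslow}
\|e\|\ge\frac{\rho}{k^{-2}+\rho}\|p\|\ge c\rho\,\sigma^{\mu-1}.
\end{equation}
By \eqref{error}, $e+p\in\V^h$. Thus \eqref{testlow} also gives
$\|e\|\ge ch^2k^{2-2\mu}\ge ch^2\sigma^{\mu-1}$. Adding the two bounds yields
$\|e\|\ge c\sigma^\mu$.

(ii) Let $f^*=0$, and take the exact Cauchy data of $\Phi^\dag:=c_1k^{-3/2-t}z$. Then $p=n_h=0$
and $M_t(\Phi^\dag)\le1$. By \eqref{tested} and \eqref{testlow},
$\|e\|\ge ck^{1/2}k^{-3/2-t}h^2k^3\ge ch^2\sigma^{t/2-1}$.

(iii) Let $f^*=0$, $\Phi^\dag=0$, $g_\delta=0$ and $j_\delta:=c_1\delta k^{-1/2}j$. Then
\eqref{noise} holds, because $\|j\|_{H^{-1/2}(\Gamma)}\le C\|z\|_a\le Ck^{1/2}$. We have
$p=c_h=0$ and $n_h=-c_1\delta k^{-1/2}\hat z$. By \eqref{tested} and \eqref{testlow},
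$\|e\|\ge c\delta k\ge c\delta\sigma^{-1/2}$.

This proves \eqref{twosided}. For every $\sigma\ge h^2$, the right-hand side of \eqref{twosided}
dominates each of $\delta^{2\mu/(2\mu+1)}$, $h^{4\mu/(2\mu+2-t)}$ and $h^{2\mu}$. For $\rho>1$,
problem (i) with $k=\pi$ and the first inequality in \eqref{biaslow} give $\mathcal E\ge c$. The
assertion on the infimum follows.
\end{proof}

\section{Saturation for smooth data}\label{sec:sat}

The worst-case data in Theorem~\ref{sharp} depend on $h$ and $\rho$. One might hope that fixed,
very smooth data always give a rate better than $h^{8/7}$. We show that this is false, by
transferring the oscillation from the data to the mesh.

Let $\Omega=(0,1)^2$ and $Q=I$. For an odd positive integer $s$, put $m:=s^4$ and $b:=s^{-7}$.
We divide $\Omega$ into the strips $B_l:=[l/m,(l+1)/m]\times[0,1]$, $0\le l<m$. Each $B_l$ is
divided into rectangles of height $b$, whose width $b_l$ is $b$ for even $l$ and $b/2$ for odd
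$l$. Each rectangle is cut along one of its diagonals. These meshes form a shape-regular,
quasi-uniform family with $h=\sqrt2\,b$. Let
$$
\Phi_0(x):=(x_1-\tfrac12)(x_2-\tfrac12)\in\HH .
$$

\begin{theorem}\label{saturation}
Consider any consistent problem for which $f^\dag\ne f^*$, \eqref{source} holds with $\mu=1$, and
the state $\Psi$ satisfies $M_{1/2}(\Psi)<\infty$. Add to its data the Cauchy data of $A\Phi_0$,
which leaves $f^\dag$ unchanged. If $A$ is fixed and sufficiently large, then on the above meshes
$$
\inf_{\rho>0}\|f^h_{\rho,0}-f^\dag\|\asymp h^{8/7}\qquad\text{as }s\to\infty .
$$
\end{theorem}

\begin{proof}
The new state is $\Psi+A\Phi_0$, so the upper bound follows from Theorem~\ref{main}. For the
lower bound we use \eqref{test} with $k=\pi m$, and put $z_h:=\T_hw$. Note that
\begin{equation}\label{scales}
hk\to0,\qquad h^2\asymp k^{-7/2},\qquad h^{8/7}\asymp k^{-2}.
\end{equation}

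\emph{Step 1: the consistency term of $\Phi_0$.} For a rectangle $K$, let $\Box_K\varphi$ be the
sum of the values of $\varphi$ at the upper right and lower left corners, minus the values at the
other two corners. Let $K\subset B_l$ be a rectangle of the mesh, and let $\varphi\in\V^h$. The
mean value of $\partial_1(I_h\Phi_0-\Phi_0)$ is $b/3$ on the triangle that contains the upper
side of $K$, and $-b/3$ on the other triangle. On each triangle, $\partial_1\varphi$ is the
difference quotient along the horizontal side. Hence
$\int_K\partial_1(I_h\Phi_0-\Phi_0)\,\partial_1\varphi=\frac{b^2}{6}\Box_K\varphi$. In the same
way, the $x_2$-derivatives contribute $\frac{b_l^2}{6}\Box_K\varphi$.

The trace of $\Phi_0$ is piecewise linear, so we may take $\Phi_h=I_h\Phi_0$ in \eqref{ch}. The
sum over the rectangles of a strip telescopes, and we obtain
\begin{equation}\label{box}
(c_h(\Phi_0),w)=a(I_h\Phi_0-\Phi_0,z_h)=\frac{b^2}{6}\sum_{l=0}^{m-1}\beta_l\,\Box_{B_l}z_h,
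\end{equation}
where $\beta_l=2$ for even $l$ and $\beta_l=5/4$ for odd $l$. From \eqref{test},
$$
\Box_{B_l}z=2(-1)^l\Big(\tanh\frac k2-\frac13\tanh\frac{3k}2\Big),
$$
and the bracket is at least $1/2$. Since $\sum_l(-1)^l\beta_l\ge3m/8$, the right-hand side of
\eqref{box} with $z$ in place of $z_h$ is at least $b^2m/16$.

To estimate the effect of this replacement, we sum over all nodes $x$ and use \eqref{AN}:
$$
\sum_x|(z-z_h)(x)|^2\le Ch^{-2}\|I_hz-z_h\|^2\le Ch^2\|w\|^2\le Ch^2k^3 .
$$
Only $2(m+1)$ nodes enter \eqref{box}. The replacement therefore changes its value by at most
$Cb^2\sqrt m\,hk^{3/2}\le Ch^2k\cdot hk$. Consequently $(c_h(\Phi_0),w)\ge ch^2k$ for large $s$.

On the other hand, $\|z_h\|_a\le Ck^{1/2}$, and \eqref{twoscale} with $t=1/2$ and $L=1/k$ gives
$|(c_h(\Psi),w)|\le CM_{1/2}(\Psi)h^2k$. If $A$ is large enough, then
$c_h=c_h(\Psi)+Ac_h(\Phi_0)$ satisfies, for large $s$,
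\begin{equation}\label{step1}
(c_h,w)\ge h^2k\ge ck^{-5/2}.
\end{equation}

\emph{Step 2: large $\rho$.} Let $\rho\ge\Lambda k^{-2}$, where $\Lambda\ge1$ is to be chosen,
and let $s$ be so large that $\Lambda k^{-2}\le1$. By \eqref{error}, \eqref{keycor} and
\eqref{scales},
$$
\|e\|\ge\frac{\rho}{\|\T_h\|+\rho}\|p\|-Ch^2\rho^{-3/4}\ge\big(c\Lambda\|p\|-C\big)k^{-2},
$$
with $c$ and $C$ independent of $\Lambda$. As $p\ne0$, we can fix $\Lambda$ so that
$\|e\|\ge k^{-2}$.

\emph{Step 3: small $\rho$.} Let $\rho\le\Lambda k^{-2}$. The functions $k^{1/2}z$ are bounded
in $L^2(\Omega)$ and tend to zero uniformly on compact subsets of $\Omega$. They thus tend to
zero weakly. Hence $\rho(p,w)=\rho(v,z)=o(k^{-5/2})$, uniformly in this range of $\rho$. Since
$\sigma k^2\le\Lambda+1$, the estimates \eqref{tested} and \eqref{step1} give $\|e\|\ge ck^{-2}$
for large $s$. In view of \eqref{scales}, the proof is complete.
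\end{proof}

\begin{example}
Put $X:=2x_1-1$ and $Y:=2x_2-1$, and let
$$
p:=X^5-10X^3Y^2+5XY^4+20X,\qquad u_0:=\tfrac52X(1-X^2)(1-Y^2)(5-Y^2).
$$
Then $p\in\HH$, $u_0\in H^1_0(\Omega)$ and $\partial_{\vec n}(p+u_0)=0$ on $\Gamma$, so that
$p=\T(-\Delta u_0)$. Let $\Psi$ be a polynomial, odd in $X$, with $-\Delta\Psi=p$.
Theorem~\ref{saturation} applies with $f^*=0$ and $f^\dag=p$. Both the source and the state are
then polynomials.

One may also take $\Psi=0$, $f^\dag=0$ and $f^*=-p$. In this case $g^\dag\in\gamma\V^h$, so the
saturation is not caused by the projection $P_h$.
\end{example}

\begin{remark}
The exponent $8/7$ can be exceeded if a stronger source condition is combined with iteration.
Assume (R) and $M_t(\Phi^\dag)<\infty$, and let $f^\dag-f^*=\T^Nv$ for an integer $N\ge1$. Set
$f_0:=f^*$, and let $f_i$ solve $(\mathcal P^h_{\rho,\delta})$ with $f_{i-1}$ in place of $f^*$.
Applying \eqref{error} $N$ times gives
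$$
f_N-f^\dag=-(\rho\R_\rho)^Np+\sum_{i=0}^{N-1}(\rho\R_\rho)^i\,\R_\rho(c_h+n_h).
$$
By \eqref{AN} and telescoping, $\|\T^N-\T_h^N\|\le Ch^2$. The first term is therefore bounded by
$(\rho^N+Ch^2)\|v\|$, and the sum is estimated by \eqref{keycor} and \eqref{spectral}. With
$\rho\asymp\delta^{2/(2N+1)}+h^{4/(2N+2-t)}$ we obtain
$$
\|f_N-f^\dag\|=\mathcal O\big(\delta^{2N/(2N+1)}+h^{4N/(2N+2-t)}\big).
$$
\end{remark}

\end{document}
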